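\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{times,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ev}{ev}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\h}{\mathsf{H}}
\newcommand{\s}{\mathsf{s}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\partial}
\newcommand{\om}{\omega}
\newcommand{\half}{\tfrac{1}{2}}
\newcommand{\tint}{{\textstyle\int}}

\title{Covariant field theories of finite type and the AKSZ construction}
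\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We determine, in every dimension, which covariant field theories in
  the sense of Getzler are AKSZ field theories. In the formal
  neighbourhood of any solution, and up to the addition of trivial
  theories, a covariant field theory is canonically equivalent to an
  AKSZ field theory if and only if the cohomology of its linearization
  is a vector bundle of finite rank. The minimal target is unique. An
  example shows that the passage to the formal neighbourhood is
  necessary. We also extend to all dimensions the explicit
  transformation found by Getzler for the particle and the spinning
  particle.
\end{abstract}

\maketitle

\section{Introduction}

A classical field theory with independent variables $t^1,\dots,t^d$
has a Batalin--Vilkovisky action $S$, a local functional such that
$(S,S)=0$. Getzler \cite{covariant,formality} calls the theory
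covariant when $S$ is extended to a series $S_u$ in variables
$u^1,\dots,u^d$ of ghost number $2$, with no explicit dependence on
$t$, which solves the curved Maurer--Cartan equation
\begin{equation}
  \label{MC}
  \half ( S_u , S_u ) = - u^i \D_i .
\end{equation}
Here $\D_i$ is the functional that generates translation in $t^i$.

The basic examples are the field theories of Alexandrov et al.\
\cite{AKSZ}. An AKSZ field theory is determined by a
finite-dimensional target, with a symplectic form $\om$ of ghost
number $d-1$ and a function $W$ of ghost number $d$ such that
$\{W,W\}=0$. It is covariant by \cite{covariant} when $d=1$, and by
Bonechi et al.\ \cite{BCQZ} in general. Going the other way, Getzler
\cite[Sections 6 and 7]{covariant} shows that a class of
one-dimensional covariant field theories, containing the particle and
the spinning particle, become AKSZ field theories after a canonical
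transformation. In this paper, we find how general this phenomenon is.

We expand the theory in a formal power series about a solution of its
Euler--Lagrange equations. The solution is arbitrary: it may be smooth
on a convex open subset of $\R^d$, or a power series in $t$. The
quadratic part of $S$ defines a complex $L$ of modules over the ring
of differential operators. We say that the theory is \emph{of finite
  type} if $H(L)$ is a vector bundle of finite rank; this is a precise
form of the absence of local degrees of freedom. We say that it is
\emph{trivial} if $H(L)=0$, as happens for auxiliary and Stueckelberg
fields. Two covariant field theories are \emph{equivalent} if, after
trivial covariant field theories are added to them, they are
identified by a canonical transformation with no explicit dependence
on $t$. A formal target is \emph{minimal} if $W$ has no terms of
degree less than three.

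\begin{theorem}
  \label{main}
  Let $d\ge1$. A covariant field theory, expanded about any solution,
  is equivalent to an AKSZ field theory if and only if it is of finite
  type. In that case the target may be taken to be minimal, and is
  then unique up to a symplectomorphism preserving $W$.
\end{theorem}

Nothing is assumed about the order of the Lagrangian, the gauge
algebra, or the degree of $S_u$ in $u$. To illustrate the theorem,
suppose that parity agrees with ghost number modulo $2$. A covariant
field theory of finite type with $d=2$ and $H(L)$ in ghost numbers $0$
and $1$ is then equivalent to a Poisson sigma-model. One with $d=3$
and $H(L)$ in ghost number $1$ is equivalent to a Chern--Simons
theory.

Half of the proof applies to all covariant field theories. Call two
field theories, which may now depend on $t$, \emph{stably isomorphic}
if they are identified by a canonical transformation, which may also
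depend on $t$, after trivial theories are added.

\begin{theorem}
  \label{forget}
  Setting $u=0$ gives a bijection from equivalence classes of
  covariant field theories to stable isomorphism classes of field
  theories.
\end{theorem}

In particular, in every dimension there are covariant field theories
that are not of finite type. Theorem~\ref{forget} is proved by adding
a trivial theory which we call the clock, with fields $y^i$ expanded
about $y^i=t^i$. It plays the part of the gravity multiplet in
\cite{covariant}, the graviton being $\p y$. When the solution is a
zero of the whole Hamiltonian vector field of $S_u$, neither the clock
nor the hypothesis of finite type is needed.

\begin{theorem}
  \label{fixed}
  Every covariant field theory with constant coefficients, zero
  background and no terms linear in the fields and antifields is
  equivalent to an AKSZ field theory. The trivial theories and the
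  canonical transformation may be chosen with constant coefficients
  and zero background.
\end{theorem}

One would like to remove the formal completion from
Theorem~\ref{main}. We show that this is impossible, even when $d=1$
and the theory is of finite type along every solution. For the class
of theories studied in \cite{covariant}, on the other hand, no
completion is needed, and we give the transformation in closed form
for all $d$. We work throughout with functionals; see
\cite[Proposition 3.2]{formality} for the lifting of solutions of
\eqref{MC} to the variational complex.

There are several earlier ways of bringing a gauge theory to AKSZ
form. Grigoriev and Damgaard \cite{GD} treat constrained Hamiltonian
systems, with $d=1$. The parent formulation of Barnich and Grigoriev
\cite{parent} (see also \cite{Grigoriev,GK}) applies to
reparametrization invariant theories in any dimension, but has an
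infinite-dimensional target. The closest work to ours is that of
Dneprov, Grigoriev and Gritzaenko \cite{DGG}. They obtain a
presymplectic form on a minimal model by descent from the
Batalin--Vilkovisky form, reconstruct a Batalin--Vilkovisky theory
from it under a regularity condition, and observe that the standard
topological examples return their usual AKSZ formulations. Our form
$\om$ also arises by descent. We prove that it is nondegenerate for
every theory of finite type, and that the resulting equivalence is
realized by a canonical transformation which respects translations and
the dependence on $u$.

Section 2 contains the definitions. In Section 3, we introduce the
clock and prove Theorem~\ref{forget}. Theorem~\ref{main} is proved in
Section 4, and Theorem~\ref{fixed} in Section 5. Section 6 gives the
closed formula and the counterexample.

\section{Formal variational calculus along a solution}

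Let $R$ be either $\R[[t^1,\dots,t^d]]$ or $C^\infty(U)$, where
$U\subset\R^d$ is convex and open; we may assume that $0\in U$. (In
Section 5 only, $R=\R$.) Let $\CD=R[\p_1,\dots,\p_d]$ be the ring of
differential operators. All objects are graded by ghost number and
parity, and signs are governed by the parity. Tensor, symmetric and
exterior products of left $\CD$-modules are taken over $R$.

For a $\CD$-module $P$, write $\tint P=P/\sum_i\p_iP$. Let $\theta^i$
be odd variables of ghost number $1$, and let $P[\theta]$ be the
de~Rham complex, with differential $\dd=\theta^i\p_i$. The map
$\tint:P[\theta]\to\tint P$ takes $p\,\theta^1\dotsm\theta^d$ to the
class of $p$, and vanishes on forms of lower degree. If $L$ is a free
$\CD$-module and $n\ge1$, then $L^{\otimes n}$ is free over $\CD$, and
hence over $\R[\p_1,\dots,\p_d]$. Exactness of the Koszul complex
gives the \emph{algebraic Poincar\'e lemma}: if $P$ is a direct
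summand of $L^{\otimes n}$, then $P[\theta]$ is a resolution of
$\tint P$.

Take finitely many fields $\xi^a$ and their antifields $\xi^+_a$,
denoted collectively by $\phi$, and let $L$ be the free $\CD$-module
that they generate. The spaces of densities and of functionals are
\begin{equation*}
  \A = \prod_{n\ge0} \Sym^n L , \qquad
  \F = \prod_{n\ge1} \F_n , \qquad \F_n = \tint \Sym^n L .
\end{equation*}
Thus functionals that do not depend on $\phi$ are discarded. Vertical
$k$-forms are the elements of $\prod_n\Sym^nL\otimes\Lambda^kL$, and
$\delta$ is their exterior differential. An evolutionary vector field
is a continuous $R$-linear derivation of $\A$ commuting with the
$\p_i$; it acts on forms by the Lie derivative.

The Batalin--Vilkovisky form
$\varpi=\tint\delta\xi^+_a\wedge\delta\xi^a\in\tint\Lambda^2L$ is odd,
of ghost number $-1$. It associates to $f\in\F$ an evolutionary vector
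field $\h_f$, and the antibracket is $(f,g)=\h_fg$. The map
$f\mapsto\h_f$ identifies $\F$ with the graded Lie superalgebra of
evolutionary vector fields preserving $\varpi$. We usually specify a
functional by its vector field. If $h$ is odd, then $(h,f)=-(f,h)$.

\begin{definition}
  A \emph{field theory} is an even element $S\in\prod_{n\ge2}\F_n$ of
  ghost number $0$ such that $(S,S)=0$. Its \emph{linearization} is
  the complex of $\CD$-modules $(L,\sigma)$, where $\sigma$ is the
  linear part of $\s=\h_S$. The theory is \emph{of finite type} if
  $H(L)$ is a finitely generated projective $R$-module, and
  \emph{trivial} if $H(L)=0$.
\end{definition}

A \emph{background} assigns an element $\phi_0\in R$ to each even
variable $\phi$ of ghost number $0$, and $\phi_0=0$ to the others. It
determines odd commuting functionals $\D_i$ of ghost number $-1$, by
\begin{equation*}
  \h_{\D_i}\phi = \p_i(\phi_0+\phi) .
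\end{equation*}
The operator $\p_i-\h_{\D_i}$ differentiates with respect to $t^i$
while holding the jets of $\phi_0+\phi$ fixed. It therefore measures
explicit dependence on $t^i$.

\begin{definition}
  A \emph{covariant field theory} consists of a background and an even
  solution $S_u\in\F[[u]]$ of \eqref{MC}, of ghost number $0$, such
  that $(\D_i,S_u)=0$ and $S=S_u|_{u=0}$ has no linear term. It is
  trivial, or of finite type, if $S$ is.
\end{definition}

The Taylor expansion about a solution $\phi_0$ of a covariant field
theory in the sense of \cite{covariant,formality} is of this kind.

Let $\m\subset\A[[u]]$ be the kernel of the projection to $R$. A
\emph{canonical transformation} is a continuous isomorphism
$\Phi:\A[[u]]\to\A'[[u]]$ of graded $R[[u]]$-algebras that commutes
with the $\p_i$, and takes $\m$ to $\m'$ and $\varpi$ to $\varpi'$. It
preserves antibrackets. It is \emph{autonomous} if $\Phi\D_i=\D_i'$,
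in other words, if it commutes with the explicit derivatives in $t$.

The sum of two theories is formed on the disjoint union of their
variables. Field theories $S$ and $S'$ are \emph{isomorphic} if a
canonical transformation independent of $u$ takes one to the other,
and \emph{stably isomorphic} if $S+T$ and $S'+T'$ are isomorphic for
some trivial $T$ and $T'$ (cf.\ \cite{DGH,FK}). Covariant field
theories $S_u$ and $S_u'$ are \emph{equivalent} if an autonomous
canonical transformation takes $S_u+T_u$ to $S_u'+T_u'$ for some
trivial covariant field theories $T_u$ and $T_u'$. The graded
$\CD$-module $H(L)$ is invariant under both relations.

\section{Covariant field theories coupled to a clock}

The \emph{clock} has even fields $z^1,\dots,z^d$ of ghost number $0$,
with background $z^i_0=t^i$, and odd fields $\eta^1,\dots,\eta^d$ of
ghost number $1$. Write $y^i=t^i+z^i$. Let $Y_u$, $Z_u$ and $\Pi_i$ be
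the functionals, linear in the antifields $z^+$ and $\eta^+$, whose
vector fields act on the fields as follows:
\begin{align*}
  Y_u &: \quad z^j \mapsto \eta^j , & \eta^j &\mapsto - u^i\p_iy^j , \\
  Z_u &: \quad z^j \mapsto \eta^j , & \eta^j &\mapsto - u^j , \\
  \Pi_i &: \quad z^j \mapsto \delta^j_i , & \eta^j &\mapsto 0 .
\end{align*}
Squaring these vector fields, we see that $Y_u$ is a covariant field
theory, evidently trivial, and that
\begin{equation*}
  \half (Z_u,Z_u) = - u^i\Pi_i .
\end{equation*}
The vector field of $\Pi_i$ is the partial derivative $\p/\p z^i$ with
respect to the undifferentiated field. We call a functional
\emph{invariant} if it commutes with all of the $\Pi_i$; for example,
$Z_u$ is invariant.

The following theorem is a counterpart of \cite[Theorem
6.1]{covariant} for arbitrary covariant field theories. The idea
behind it is the classical one of parametrization, in which the $y^i$
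are used as independent variables.

\begin{theorem}
  \label{clock}
  Let $S_u$ be a covariant field theory, and let $\D_i$ be the
  generators of translations for $S_u+Y_u$. There is a canonical
  transformation $\Phi$ such that
  \begin{equation*}
    \Phi\D_i = \Pi_i , \qquad \Phi(S_u+Y_u) = S + Z_u .
  \end{equation*}
\end{theorem}

In this section, $\A$ and $\F$ include the variables of the
clock. Give $z$, $\eta$ and $u$ \emph{weight} $1$, give $z^+$ and
$\eta^+$ weight $-1$, and give $\CD$ and the remaining variables
weight $0$. The antibracket is homogeneous of weight $0$.

Let $h\in\F[[u]]$ be odd, of ghost number $-1$ and weight $k\ge1$. It
has no linear term independent of $u$, since such a term would be
linear in $z$ or $\eta$ and have the wrong ghost number. Thus $\h_h$
preserves $\m$. The weights occurring in $\A[[u]]/\m^n$ lie strictly
between $-n$ and $n$. It follows that $e^{\h_h}$ is a canonical
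transformation, and that an infinite composition of such
transformations converges when their weights tend to infinity.

Let $\vartheta^i$ be odd constants of ghost number $1$ and weight $1$.

\begin{lemma}
  \label{acyclic}
  \textup{(a)} The complex $\F[\vartheta]$, with differential
  $\nabla=\vartheta^i\,\p/\p z^i$, is exact in positive degree in
  $\vartheta$.

  \textup{(b)} Let $S$ be a field theory that does not involve the
  clock. If $f\in\F[[u]]$ is invariant, of weight $k\ge1$, and
  $(S+Z_u,f)=0$, then $f=(S+Z_u,h)$ for an invariant $h$ of weight
  $k$.
\end{lemma}
\begin{proof}
  (a) The complex computes the cohomology $H^*(\mathfrak a,\F)$ of the
  $d$-dimensional abelian Lie algebra $\mathfrak a$ spanned by the
  $\p/\p z^i$. By the Poincar\'e lemma for power series in $z$, we
  have $H^p(\mathfrak a,\A)=0$ for $p>0$. The algebraic Poincar\'e
  lemma and the Poincar\'e lemma for $R$ give an exact sequence of
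  $\mathfrak a$-modules
  \begin{equation*}
    0 \to \R \to \A \xrightarrow{\dd} \textstyle\bigoplus_i \A\,\theta^i
    \xrightarrow{\dd} \dotsb \xrightarrow{\dd}
    \A\,\theta^1\dotsm\theta^d \to \F \to 0 .
  \end{equation*}
  Hence $H^p(\mathfrak a,\F)\cong H^{p+d+1}(\mathfrak a,\R)=0$ for
  $p>0$.

  (b) Consider the derivation
  \begin{equation*}
    \Delta = \h_{S+Z_u} + \nabla + u^i \, \p/\p\vartheta^i
  \end{equation*}
  of $\A[\vartheta][[u]]$. We have $\Delta z=\eta+\vartheta$,
  $\Delta\eta=-u$ and $\Delta\vartheta=u$. The other variables
  generate a subalgebra preserved by $\Delta$, and $\Delta^2=0$. Let
  $\kappa$ be the odd $R$-linear derivation, commuting with the
  $\p_i$, such that $\kappa\eta=z$ and $\kappa u=\vartheta$, and which
  vanishes on all other variables. Then $[\Delta,\kappa]$ is the
  derivation that counts the factors $z$, $\eta$, $\vartheta$ and $u$,
  differentiated or not. These operators preserve weight and descend
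  to $\F[\vartheta][[u]]$. In weight $k\ge1$, the operator
  $[\Delta,\kappa]$ is invertible, so $\Delta$ is acyclic.

  Since $\Delta f=0$, we may write $f=\Delta h$, where
  $h=h_0+\dots+h_p$ and $h_j$ has degree $j$ in $\vartheta$. The
  component of degree $p+1$ of this equation is $\nabla h_p=0$. If
  $p>0$, then $h_p=\nabla h'$ by (a), and replacing $h$ by
  $h-\Delta h'$ lowers $p$. When $p=0$, the element $h$ is invariant
  and $f=(S+Z_u,h)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{clock}]
  We first transform the $\D_i$. The functional $\Pi_i$ has weight
  $-1$, and $\D_i-\Pi_i$ has weight $0$. Suppose that $\D_i$ has been
  brought to the form $\Pi_i+f_i+\dotsb$, where $f_i$ has weight
  $k\ge0$ and the omitted terms have higher weight. The component of
  weight $k-1$ of the equation $(\D_i,\D_j)=0$ is
  \begin{equation*}
    (\Pi_i,f_j) = (\Pi_j,f_i) .
  \end{equation*}
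  By Lemma~\ref{acyclic}(a), $f_i=(\Pi_i,h)$ for an odd $h\in\F$ of
  ghost number $-1$ and weight $k+1$. The transformation $e^{\h_h}$
  removes $f_i$, and otherwise changes only terms of higher weight. In
  the limit, we obtain a canonical transformation $\Theta$ with
  $\Theta\D_i=\Pi_i$. It is independent of $u$, and its construction
  uses only the variables and the background.

  The functional $\Theta(S_u+Y_u)$ is invariant, and solves \eqref{MC}
  with $\Pi_i$ in place of $\D_i$. Since $\Theta-1$ raises weight, it
  equals $S+Z_u$ up to terms of positive weight. Suppose that it has
  been brought to the form $S+Z_u+f+\dotsb$, with $f$ of weight
  $k\ge1$, by transformations fixing the $\Pi_i$. Then $f$ is
  invariant, and the component of weight $k$ of the Maurer--Cartan
  equation is $(S+Z_u,f)=0$. Choose $h$ as in Lemma~\ref{acyclic}(b),
  odd and of ghost number $-1$. The transformation $e^{\h_h}$ fixes
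  the $\Pi_i$ and removes $f$. Passing to the limit, we obtain $\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{forget}]
  Let $S$ be a field theory. Give its variables the zero background,
  adjoin a clock, and construct $\Theta$ as above. Then
  \begin{equation*}
    S^\sharp_u = \Theta^{-1}(S+Z_u)
  \end{equation*}
  is a covariant field theory. Its value at $u=0$ is isomorphic to
  $S+Z_0$, and $Z_0$ is trivial. This proves surjectivity.

  Now let $S_u$ and $S_u'$ be covariant field theories such that $S+T$
  and $S'+T'$ are isomorphic, with $T$ and $T'$ trivial. On adding the
  trivial covariant field theories $T^\sharp_u$ and $(T')^\sharp_u$,
  we may assume that there is an isomorphism $\Psi$ from $S$ to
  $S'$. Adjoin a further clock, on which $\Psi$ acts as the
  identity. Then $\Psi$ fixes $Z_u$ and the $\Pi_i$. If $\Phi$ and
  $\Phi'$ are given by Theorem~\ref{clock}, the transformation
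  $(\Phi')^{-1}\Psi\Phi$ takes $S_u+Y_u$ to $S_u'+Y_u$ and $\D_i$ to
  $\D_i'$.
\end{proof}

\section{Field theories of finite type as AKSZ field theories}

We begin by recalling the AKSZ construction. Let $V$ be a
finite-dimensional graded superspace with basis $x^a$, and let
$\CO=\prod_n\Sym^nV$ be the algebra of functions on the formal target
with coordinates $x^a$. Let $L_V$ be the free $\CD$-module on the
components $x^a_I$, $I\subset\{1,\dots,d\}$, of the composite fields
\begin{equation*}
  X^a = \sum_I \theta^I x^a_I .
\end{equation*}
Denote the substitution of $X^a$ for $x^a$, in functions, forms or
tensors, by $\ev$, and let $\tau=\tint\circ\ev$. Write
$\iota_i=\p/\p\theta^i$.

Let $\om\in\Lambda^2V$ be nondegenerate, of ghost number and parity
$d-1$. We use the following standard facts \cite{AKSZ,CF,BCQZ}. The
form $\tau\om$ is a Batalin--Vilkovisky form on $L_V$. With the
appropriate sign convention for the Poisson bracket of $\om$, we have
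$\h_{\tau f}X^a=\ev\{f,x^a\}$, and hence
\begin{equation}
  \label{bracket}
  (\tau f,\tau g) = \tau\{f,g\} .
\end{equation}
There is a quadratic functional $K_u=K+u^i\tint G_i$, where $G_i$
contains no derivatives, such that
\begin{equation*}
  \h_{K_u}X^a = - ( \dd + u^i\iota_i ) X^a .
\end{equation*}
It solves \eqref{MC} and commutes with the image of $\tau$. Let
$W\in\prod_{n\ge2}\Sym^nV$ have ghost number and parity $d$, with
$\{W,W\}=0$, and let $Q=\{W,-\}$. The AKSZ field theory with target
$(V,\om,W)$ is the covariant field theory $K_u+\tau W$. The same
formulas for the vector fields apply to any graded supermanifold with
an exact symplectic form.

\begin{lemma}
  \label{rank}
  An AKSZ field theory is of finite type along every solution. The
  rank of $H(L)$ is the dimension of the cohomology of the
  linearization of $Q$ at the point of the target reached by the
  solution at $t=0$.
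\end{lemma}
\begin{proof}
  Let $q(t)$ be the linearization of $Q$ along the solution. Filter
  $L$ by giving $\p^\alpha x_I$ degree $|\alpha|+|I|$. In each
  positive degree, the associated graded differential is the sum of an
  acyclic Koszul differential, which lowers $|I|$, and of $\pm q(t)$,
  which preserves it. Thus $H(L)$ is the cohomology of
  $(R\otimes V,q(t))$. The equations $\sigma^2x_{\{i\}}=0$ have the
  form $\p_iq=[a_i,q]$, for matrices $a_i$ over $R$. Integrating along
  rays, we see that $q(t)$ is conjugate over $R$ to $q(0)$.
\end{proof}

Theorem~\ref{main} follows from Lemma~\ref{rank},
Theorem~\ref{forget}, and the next result, whose proof takes up the
rest of this section.

\begin{theorem}
  \label{normal}
  A field theory of finite type is stably isomorphic to $K+\tau W$ for
  a minimal target $(V,\om,W)$. The target is unique up to a formal
  symplectomorphism preserving $W$.
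\end{theorem}

Give $L_V$ the differential $\sigma X^a=-\dd X^a$, which is defined
without reference to $\om$. The following lemma is a form of the
Poincar\'e lemma of Barnich and Grigoriev \cite{Poincare}.

\begin{lemma}
  \label{transgression}
  Let $L=L_V\oplus N$, where $N$ is a bounded acyclic complex of free
  $\CD$-modules. For $n\ge1$, the maps
  \begin{equation*}
    (V^{\otimes n},0) \xrightarrow{\ \ev\ }
    (L^{\otimes n}[\theta],\sigma+\dd) \xrightarrow{\ \int\ }
    (\tint L^{\otimes n},\sigma)
  \end{equation*}
  induce isomorphisms on cohomology. The same holds for symmetric and
  exterior powers.
\end{lemma}
\begin{proof}
  For the second map, this is the algebraic Poincar\'e lemma. The
  complex $L_V$ is the Koszul resolution of
  $(\CD/\sum_i\CD\p_i)\otimes V=R\otimes V$. Hence the map
  $R\otimes V\to L$ taking $x^a$ to $x^a_\emptyset$ is an $R$-linear
  homotopy equivalence, and so are its tensor powers. Filtering by the
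  degree in $\theta$, we see that $\ev$ extends to a quasi-isomorphism
  $R[\theta]\otimes V^{\otimes n}\to L^{\otimes n}[\theta]$. Now apply
  the Poincar\'e lemma for $R$. Both maps commute with permutations of
  the factors.
\end{proof}

Let $L$ be a finitely generated projective $\CD$-module. We call
$\alpha\in\tint\Lambda^2L\subset\tint(L\otimes L)$
\emph{nondegenerate} if the map
\begin{equation}
  \label{nondegenerate}
  \Hom_\CD(L,P) \to \tint(P\otimes L) , \qquad j \mapsto (j\otimes1)\alpha ,
\end{equation}
is bijective for every finitely generated projective $P$. A
\emph{symplectic complex} is a finitely generated free graded
$\CD$-module with a differential $\sigma$ and a nondegenerate odd
cocycle $\alpha$ of ghost number $-1$.

Symplectic complexes are the same thing as quadratic field
theories. Indeed, choose a homogeneous basis $\xi^a$ of the even part
of $L$. Integrating by parts, we write $\alpha=\tint\xi^+_a\wedge\xi^a$
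for unique odd elements $\xi^+_a$, and nondegeneracy says that these
form a basis of the odd part. Since $\sigma$ preserves $\alpha$, it
has a quadratic Hamiltonian. Isomorphisms of symplectic complexes
become linear canonical transformations.

The next lemma uses stabilization by hyperbolic forms, a device
familiar from the algebraic theory of quadratic forms.

\begin{lemma}
  \label{strict}
  Let $(L_1,\alpha_1)$ and $(L_2,\alpha_2)$ be symplectic complexes,
  and let $f:L_1\to L_2$ be a quasi-isomorphism such that
  $\alpha_2-f(\alpha_1)$ is exact. Then there are acyclic symplectic
  complexes $N$ and $N'$ and an isomorphism of symplectic complexes
  $L_1\oplus N\cong L_2\oplus N'$.
\end{lemma}
\begin{proof}
  Write $\alpha_2-f(\alpha_1)=\sigma\sum_r\tint p_r\wedge q_r$, with
  $p_r,q_r\in L_2$ homogeneous. Let $N$ be free on symbols $\hat p_r$,
  $\sigma\hat p_r$, $\hat q_r$ and $\sigma\hat q_r$, where $\hat p_r$
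  and $\hat q_r$ have the degrees of $p_r$ and $q_r$. It is acyclic,
  and $\alpha_N=\sigma\sum_r\tint\hat p_r\wedge\hat q_r$ is
  nondegenerate. Extend $f$ to a quasi-isomorphism
  $g:L_1\oplus N\to L_2$ by $g\hat p_r=p_r$ and $g\hat q_r=q_r$. With
  $\alpha=\alpha_1+\alpha_N$, we have $(g\otimes g)\alpha=\alpha_2$.

  There is a unique $j:L_2\to L_1\oplus N$ such that
  \begin{equation*}
    (j\otimes1)\alpha_2 = (1\otimes g)\alpha .
  \end{equation*}
  It is a map of complexes, since the right-hand side is a
  cocycle. Applying $g\otimes1$, we see that $gj=1$. Thus
  $L_1\oplus N=jL_2\oplus N'$, where $N'=\ker g$ is acyclic. The
  cocycle $\alpha'=\alpha-(j\otimes j)\alpha_2$ is annihilated by
  $1\otimes g$, and by antisymmetry also by $g\otimes1$. It therefore
  lies in $\tint\Lambda^2N'$, and it is nondegenerate because $\alpha$
  is.

  The homogeneous components of $N'$ are stably free, and only
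  finitely many are nonzero. Including further terms with $p_r=q_r=0$
  adds free summands to $N'$ in any degrees that we wish, so we may
  arrange that $N'$ is free.
\end{proof}

\begin{proof}[Proof of Theorem \ref{normal}: existence]
  Let $S$ be of finite type, with linearization $L$. Then $H(L)$ is a
  vector bundle with a flat connection, so $H(L)=R\otimes V$, where
  $V$ is the finite-dimensional space of horizontal sections. Filter
  $(L[\theta],\sigma+\dd)$ by the degree in $\theta$. The first page
  of the spectral sequence is $R[\theta]\otimes V$, and the second is
  $V$. Each basis element $x^a$ of $V$ is therefore represented by the
  value at $\theta=0$ of a homogeneous cocycle in $L[\theta]$. Sending
  $X^a$ to this cocycle defines a map of complexes of $\CD$-modules
  \begin{equation*}
    f : L_V \to L .
  \end{equation*}
  It is a quasi-isomorphism of bounded complexes of free modules, and
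  hence a homotopy equivalence. By Lemma~\ref{transgression}, there is
  an element $\om\in\Lambda^2V$, of ghost number and parity $d-1$,
  such that $\varpi-f(\tau\om)$ is exact.

  We claim that $\om$ is nondegenerate. Since $\varpi$ is
  nondegenerate and $f$ is a homotopy equivalence, the map
  \eqref{nondegenerate} associated to $\tau\om$ is a
  quasi-isomorphism. Take $P=\CD$, so that its codomain is
  $\tint(\CD\otimes L_V)\cong L_V$. If $\om$ were degenerate, it would
  lie in $\Lambda^2V_1$ for a proper graded subspace $V_1\subset
  V$. The map would then factor through $L_{V_1}$, and would not be
  surjective on cohomology.

  By Lemma~\ref{strict}, there are trivial quadratic theories $T$ and
  $T'$, and a linear canonical transformation after which $S+T$ has
  quadratic part $K+T'$. We continue by induction on the polynomial
  degree, in the manner of Goldman and Millson \cite{GM}. Suppose that
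  $n\ge3$, and that $S+T$ has been brought to the form
  \begin{equation*}
    K + T' + \tau( W_3+\dots+W_{n-1} ) + S_n + \dotsb ,
  \end{equation*}
  where $W_k\in\Sym^kV$ and $S_n\in\F_n$. By \eqref{bracket}, the
  component of degree $n$ of the master equation is
  \begin{equation*}
    \sigma S_n + \half \tau \sum_{k+\ell=n+2} \{W_k,W_\ell\} = 0 ,
  \end{equation*}
  where $3\le k,\ell<n$. By Lemma~\ref{transgression}, $\tau$ is
  injective on cohomology, so the sum vanishes and $\sigma
  S_n=0$. Since $\tau$ is surjective on cohomology,
  $S_n=\tau W_n+\sigma h$, with $h\in\F_n$ odd of ghost number
  $-1$. The transformation $e^{\h_h}$ replaces $S_n$ by $\tau W_n$,
  and does not change the terms of lower degree. These transformations
  converge, and the limit takes $S+T$ to $K+\tau W+T'$, where
  $W=\sum_{n\ge3}W_n$ satisfies $\{W,W\}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{normal}: uniqueness]
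  Let $(V,\om,W)$ and $(V',\om',W')$ be minimal targets, and let $\Phi$
  be an isomorphism from $K'+\tau'W'+T'$ to $K+\tau W+T$, with $T$ and
  $T'$ trivial. The above induction, with $V=0$, shows that a trivial
  theory is isomorphic to its quadratic part, so we may assume that
  $T$ and $T'$ are quadratic. Comparing linearizations, we see that
  $\dim V=\dim V'$.

  Let $\pi:\A[\theta]\to\CO$ be the homomorphism that evaluates
  coefficients at $t=0$, takes $x^a_\emptyset$ to $x^a$, and takes
  $\theta$ and all other jet variables to zero. From the equation
  $(\s+\dd)X^a=\ev(Qx^a)$, we see that both $\ev$ and $\pi$ intertwine
  $Q$ and $\s+\dd$. Also $\pi\circ\ev=1$. Thus
  \begin{equation*}
    g = \pi\circ\Phi\circ\ev' : \CO' \to \CO
  \end{equation*}
  is a homomorphism of local algebras intertwining $Q'$ and $Q$. All
  of these maps extend to vertical forms.

  Let $\CZ$ be the space of $\delta$-closed vertical two-forms. It is
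  a product of direct summands of the modules $L^{\otimes n}$, so
  $\tint:(\CZ[\theta],\s+\dd)\to(\tint\CZ,\s)$ induces an isomorphism
  on cohomology. The difference $\varpi-\tau\om$ is the
  Batalin--Vilkovisky form of $T$, which is exact because $T$ is
  quadratic and trivial. The same holds for $\varpi'-\tau'\om'$. Since
  $\Phi\varpi'=\varpi$, it follows that $\Phi\ev'\om'-\ev\om$ is exact
  in $\CZ[\theta]$. Applying $\pi$, we obtain
  \begin{equation*}
    g\om' = \om + Q\beta ,
  \end{equation*}
  where $\beta$ is a closed two-form on the target.

  By minimality, $Q\beta$ vanishes at the origin. The linear part of
  $g$ therefore takes $\om'$ to the nondegenerate element $\om$, so it
  is surjective, and $g$ is an isomorphism. We finish with Moser's
  argument. Write $\beta=\delta\gamma$, where the one-form $\gamma$
  vanishes at the origin, and for $0\le r\le1$, define a vector field
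  $v_r$ by
  \begin{equation*}
    v_r \mathbin\lrcorner ( \om + r\,Q\beta ) = - Q\gamma .
  \end{equation*}
  It is even, of ghost number $0$, and vanishes to second order at the
  origin. It commutes with $Q$, because $Q$ annihilates both
  $\om+r\,Q\beta$ and $Q\gamma$. Its flow gives an automorphism $\psi$
  of $(\CO,Q)$ with $\psi g\om'=\om$. Since $W$ is determined by $\om$
  and $Q$, we have $\psi gW'=W$.
\end{proof}

\section{Covariant field theories without linear terms}

In this section, we prove Theorem~\ref{fixed}. Now $R=\R$ and
$\CD=\R[\p_1,\dots,\p_d]$. Since $S_u$ and $\D_i$ have no linear
terms, the linear part $\sigma_u=\sigma+u^i\sigma_i+\dotsb$ of
$\h_{S_u}$ is an operator on $L[[u]]$ such that
\begin{equation}
  \label{factorization}
  \sigma_u^2 = - u^i\p_i .
\end{equation}
In other words, it is a matrix factorization of a hyperbolic quadratic
form, and the linear step below is a version of Kn\"orrer periodicity
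\cite{Knorrer}. By \eqref{factorization}, $[\sigma,\sigma_i]=-\p_i$.
The finitely generated $\CD$-module $V=H(L,\sigma)$ is thus
annihilated by the $\p_i$, and is finite-dimensional.

We follow the existence proof of Theorem~\ref{normal}, working over
$\R[[u]]$, with operators satisfying \eqref{factorization} in place of
differentials. Such an operator is a differential on
$\tint L^{\otimes n}[[u]]$. A map of matrix factorizations is called a
quasi-isomorphism, and a matrix factorization is called acyclic, if
this holds modulo $u$. On $L_V[[u]]$, we take
$\sigma_uX^a=-(\dd+u^i\iota_i)X^a$.

The Poincar\'e lemma fails for $\R[\theta]$, and is replaced by the
following observation. The operator
$\Delta=\sigma_u+\dd+u^i\iota_i$ has square zero, and for $n\ge1$,
both maps in the diagram
\begin{equation}
  \label{Weil}
  (L^{\otimes n},\sigma) \xleftarrow{\ \theta=u=0\ }
  (L^{\otimes n}[\theta][[u]],\Delta) \xrightarrow{\ \int\ }
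  (\tint L^{\otimes n}[[u]],\sigma_u)
\end{equation}
induce isomorphisms on cohomology. For the right-hand map, filter by
powers of $u$ and apply the algebraic Poincar\'e lemma. For the
left-hand map, filter by the total polynomial degree in $\theta$ and
$u$. The associated graded differential is $\sigma+u^i\iota_i$, whose
commutator with $\theta^i\,\p/\p u^i$ is multiplication by this
degree.

When $L=L_V\oplus N$ with $N$ acyclic, the composition of $\ev$ with
the left-hand map of \eqref{Weil} is a quasi-isomorphism. Hence $\tau$
identifies $V^{\otimes n}$ with the cohomology of
$(\tint L^{\otimes n}[[u]],\sigma_u)$, as in
Lemma~\ref{transgression}.

For the given theory, \eqref{Weil} with $n=1$ lifts a basis of $V$ to
$\Delta$-cocycles. Sending the $X^a$ to these cocycles defines a
quasi-isomorphism $f:L_V[[u]]\to L[[u]]$. It follows that
$\varpi-f(\tau\om)$ is $\sigma_u$-exact for some
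$\om\in\Lambda^2V$. Setting $u=0$, we see as before that $\om$ is
nondegenerate.

The proof of Lemma~\ref{strict} applies over $\CD[[u]]$, with the
operator on $N$ defined by $\sigma_u(\sigma_u\hat p_r)=-u^i\p_i\hat p_r$,
and likewise for $\hat q_r$. (To make the projective module $N'$ free,
make it free modulo $u$ and lift a homogeneous basis.) By
\eqref{factorization}, the quadratic Hamiltonians $T_u$ of $N'$ and
$T_u'$ of $N$ are trivial covariant field theories. After a linear
canonical transformation, $S_u+T_u$ has quadratic part $K_u+T_u'$.

Finally, the curvature $u^i\D_i$ is quadratic, so it does not
contribute to the components of \eqref{MC} of degree $n\ge3$. The
induction on $n$ in Section 4, with $\sigma_u$ in place of $\sigma$,
therefore takes $S_u+T_u$ to $K_u+\tau W+T_u'$. All of the
transformations used have constant coefficients, and so are
autonomous. This proves Theorem~\ref{fixed}.

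\section{Beyond the formal neighbourhood of a solution}

In this section, we do not expand about a solution. Let $M$ be a
graded supermanifold with an exact symplectic form of ghost number and
parity $d-1$. Consider an AKSZ field theory $S_u$ with target
\begin{equation*}
  M \times T^*[d-1]\R^d[1] ,
\end{equation*}
and with $W$ any solution of $\{W,W\}=0$ on this product. Let $c^a$ be
the coordinates of $\R^d[1]$, with composite fields
\begin{equation*}
  C^a(\theta) = c^a + \theta^i e^a_i + \dotsb .
\end{equation*}
We work on the open set where the frame $e$ is invertible. The
equations $C^a(-\zeta)=0$ then have a unique solution $\zeta^i$, odd
and of ghost number $1$, in the nilpotent ideal generated by the
$c^a$; it is found by a finite iteration. For each composite field,
set
\begin{equation*}
  \tilde X(\theta) = X(\theta-\zeta) .
\end{equation*}
Thus $\tilde C^a=\theta^i\tilde e^a_i+\dotsb$, with $\tilde e$
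invertible. This substitution goes back to work on the BRST symmetry
of gravity (see Baulieu and Bellon \cite{BB}); for three-dimensional
gravity, compare Cattaneo, Schiavina and Selliah \cite{CSS}. Let
$\CL_\zeta=\zeta^i\p_i-(\dd\zeta^i)\iota_i$ be the Lie derivative
along $\zeta$, and define $\rho^i$ by
\begin{equation*}
  \rho^i\tilde e^a_i = (Qc^a)(\tilde X)\big|_{\theta=0} .
\end{equation*}

\begin{theorem}
  \label{gravity}
  The $\zeta^i$, the components of the $\tilde C^a$, and the
  components of the composite fields $\tilde X$ of $M$ are part of a
  system of canonical coordinates, in which
  $S_u=S+u^i\tint\zeta^+_i$. Here $\zeta^+_i$ is, up to sign, the
  antifield of $\zeta^i$. The vector field $\s_u=\h_{S_u}$ is given,
  for each coordinate $x$ of the target, by
  \begin{align*}
    \s_u\zeta^i &= \zeta^j\p_j\zeta^i + \rho^i - u^i , &
    \s_u\tilde X &= - \dd\tilde X + (Qx)(\tilde X) + \CL_\zeta\tilde X
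                   - \rho^i\iota_i\tilde X .
  \end{align*}
\end{theorem}
\begin{proof}
  The coefficient of $u^i$ in $S_u$ is a sum $\tint(G^M_i+G^C_i)$ of
  contributions from the two factors of the target. The change of
  variables $C\mapsto(\zeta,\tilde C)$ contains no derivatives, and
  has the inverse $C(\theta)=\tilde C(\theta+\zeta)$. Take its
  cotangent lift. The vector field $C\mapsto-\iota_iC$ becomes
  $-\p/\p\zeta^i$, so $G^C_i$ becomes, up to sign, the antifield of
  $\zeta^i$. Next, take the flow at time one of $\pm\tint\zeta^iG^M_i$,
  with the sign for which its vector field is
  $X\mapsto-\zeta^i\iota_iX$ on the composite fields of $M$. This flow
  fixes $\zeta$ and $\tilde C$, and takes $X$ to $\tilde X$. Since the
  $G^M_i$ commute, it takes $G_i^C$ to $\zeta^+_i=G^C_i+G^M_i$. This
  proves the first assertion.

  Let $E$ be the automorphism $\theta\mapsto\theta+\zeta$ of
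  $\A[\theta]$, so that $X=E\tilde X$. The derivation
  $\Delta=\s_u+\dd+u^i\iota_i$ takes $X$ to $(Qx)(X)$, and hence
  $E^{-1}\Delta E$ takes $\tilde X$ to $(Qx)(\tilde X)$. Evaluating on
  $\A$ and on the $\theta^i$, we find that
  \begin{equation*}
    E^{-1}\Delta E = \s_u + \dd - \CL_\zeta
    + ( u^i + \s_u\zeta^i - \zeta^j\p_j\zeta^i ) \, \iota_i .
  \end{equation*}
  Applying this to $\tilde C^a$ and setting $\theta=0$, we see that
  the expression in parentheses equals $\rho^i$. Both formulas follow.
\end{proof}

In the new coordinates, the theory is coupled to the frame $\tilde e$,
with diffeomorphism ghost $\zeta$. When $d=1$, we have $\zeta=c/e$. Up
to sign conventions, and at the level of functionals, the choices
$W=0$ and $W=cV$, for $V$ a function on $M$, give Theorem 6.1 and
Corollary 6.2 of \cite{covariant}. For the spinning particle, with
superghost $\gamma$, we have $\rho=\pm\gamma^2/e$, which accounts for
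the term of its action that is quadratic in the antifields.

We end by showing that transformations of this kind need not exist for
other theories. Let $d=1$, take even fields $y$, $\varphi$, $a$, $b$
and a ghost $c$, and work where $e=\p y$ is nonzero. In the
conventions of \cite{covariant}, let
\begin{equation}
  \label{example}
  S_u = \tint \bigl( \half e\varphi^2 + \half e^{-1}a(\p\varphi)^2 + b\p a
  + c ( y^+\p y + \varphi^+\p\varphi + a^+\p a + b^+\p b + c^+\p c )
  + uc^+ \bigr) .
\end{equation}
The first three terms are invariant under reparametrization, so this
is a covariant field theory, just as for the particle.

\begin{proposition}
  The theory \eqref{example} is of finite type along every
  solution. There is no canonical transformation, defined on an open
  subset of the jet space containing the solution $y=t$,
  $\varphi=a=b=0$, that identifies it with an AKSZ field theory. This
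  remains true after adding theories that are trivial along all of
  their solutions.
\end{proposition}
\begin{proof}
  Since $\p y\ne0$, the pairs $(y,c)$ and $(c^+,y^+)$ cancel in the
  linearization. What remains is the linearization of the Lagrangian
  $\half\varphi^2+\half a(\varphi')^2+ba'$, with $y$ as independent
  variable. Along a solution, $a$ is a constant $a_0$. If $a_0\ne0$,
  the linearized equations form a regular system of ordinary
  differential equations, of second order in $\varphi$ and first order
  in $a$ and $b$, so $H(L)$ is free of rank $4$. If $a_0=0$, then
  $\varphi$ vanishes along the solution, its linearized equation is
  $\varphi=0$, and $H(L)$ is free of rank $2$.

  Along the family of solutions $y=t$, $\varphi=b=0$, $a=a_0$, the
  rank of $H(L)$ is therefore not upper semicontinuous at $a_0=0$. A
  transformation as in the statement would take this family, for small
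  $a_0$ and $t$, to a continuous family of solutions of an AKSZ field
  theory, without changing $H(L)$. By Lemma~\ref{rank}, the rank along
  such a family is the dimension of the cohomology of a continuous
  family of finite-dimensional complexes, which is upper
  semicontinuous.
\end{proof}

\end{document}
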